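# Spin polarization of large hard core systems at nonzero temperature and filling fractions up to ν = 2/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin polarization of electrons with a hard core repulsion is determined at nonzero temperature and in the thermodynamic limit. Let $0<\nu\le 2/5$, and let the temperature $T$ and the Zeeman energy $E_Z$ become small compared with the pseudopotentials $V_0,V_1$. We prove that the polarization tends to

$$P=\frac{(2-5\nu)\,y}{1-2\nu+\sqrt{(1-2\nu)^2-\nu(2-5\nu)y^2}},\qquad y=\tanh\frac{E_Z}{2T},$$

uniformly in the size of a large system and in the ratio $E_Z/T$. The known ground state law $P=2/\nu-5$ is the case $y=1$, $\nu\ge1/3$. No spectral gap is assumed. The proof rests on a sharp entropy bound for all states with a small interaction energy per electron. It covers hard cores of any order and weak short range tails.

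## I. Introduction

The recent proofs of a gap above the Laughlin state [1–4] raise the question of how far the hard core model with spin can be controlled in an infinite system. Those proofs treat one spin component, and we know of no counterpart for two. With spin, Dziarmaga and Hellmund [5] showed that for $1/3\le\nu\le2/5$ the ground state polarization tends to $2/\nu-5$ at small Zeeman energy. Their argument, like the later classifications of zero energy states [6,7], concerns states whose interaction energy vanishes exactly. It applies when $T=0$ and $E_Z\to0$ at a fixed number of electrons.

In a macroscopic sample the order of limits is the opposite one. Any fixed $T$ or $E_Z$ can pay for an extensive interaction energy. States with a small energy per electron might then outnumber the zero energy states, or carry more spin. We prove that to leading order in the system size they do neither. This gives the polarization for all $\nu\le2/5$ and every ratio $E_Z/T$.

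The resulting function is the one expected from free composite fermions [8,9] and exclusion statistics [10]. What is new is its derivation from the Hamiltonian with finite pseudopotentials.

## II. Thermal spin polarization of the zero energy band

Consider $N$ electrons in the lowest Landau level on a sphere with $Q$ flux quanta. In stereographic coordinates their wave functions are polynomials of degree at most $Q$ in each $z_i$. Let $H_k$ be the sum over all pairs of the projectors on relative angular momentum $k$ [11]. For a hard core of order $m\ge1$ we take

$$H=\sum_{k<m}V_kH_k+\frac{E_Z}{2}(N_\uparrow-N_\downarrow)+W,\qquad V_k\ge V>0,\quad \|W\|\le wQ. \tag{1}$$

An infinite $V_k$ means restriction to the kernel of $H_k$. The model of Ref. [5] has $m=2$, $V_0=\infty$ and $W=0$. The polarization is $P=\langle N_\downarrow-N_\uparrow\rangle/N$.

The self-adjoint perturbation $W$ is otherwise arbitrary. It may contain bounded disorder, finitely many higher pseudopotentials, or an integrable pair potential such as a screened Coulomb tail. Each of these is an integral over the sphere of operators bounded by the Pauli principle, so its norm is $O(Q)$.

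The kernel of $H_c=\sum_{k<m}H_k$ consists of the states $\Delta^m\chi$, where $\Delta=\prod_{i<j}(z_i-z_j)$ [11]. The polynomial $\chi$ has degree less than $Q^*=Q+1-m(N-1)$ in each variable. Within each spin species it is antisymmetric for even $m$ and symmetric for odd $m$. The number of zero energy states is therefore

$$\prod_{\alpha=\downarrow,\uparrow}\binom{Q^*}{N_\alpha}\quad(m\text{ even}),\qquad \prod_{\alpha=\downarrow,\uparrow}\binom{Q^*+N_\alpha-1}{N_\alpha}\quad(m\text{ odd}). \tag{2}$$

Define $h_\pm(u)=-u\ln u\mp(1\mp u)\ln(1\mp u)$. Let $h=h_+$ for even $m$ and $h=h_-$ for odd $m$. If $N_\downarrow/Q\to a$ and $N_\uparrow/Q\to b$, the logarithm of (2) is $Qs(a,b)+o(Q)$, where

$$s(a,b)=f\,h(a/f)+f\,h(b/f),\qquad f=1-m(a+b). \tag{3}$$

The domain $\mathcal C$ of $s$ is given by $a,b,f\ge0$, together with $a,b\le f$ for even $m$. It is compact and convex, and $s$ is continuous and concave on it. We consider the fillings

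$$0<\nu\le\frac{2}{2m+1}\quad(m\text{ even}),\qquad 0<\nu<\frac1m\quad(m\text{ odd}). \tag{4}$$

The function $Ts+E_Z(a-b)/2$ has a unique maximum on the segment $a+b=\nu$ of $\mathcal C$. Indeed, it is strictly concave there if $T>0$, and strictly monotonic if $T=0<E_Z$. For $T>0$, stationarity gives $h'(b/f)-h'(a/f)=E_Z/T$. With $P=(a-b)/\nu$ this reads

$$y=\frac{P}{1-r+rP^2},\qquad y=\tanh\frac{E_Z}{2T},\qquad r=\frac{(-1)^m\nu}{2(1-m\nu)} .$$

The maximum thus lies at

$$P_m(\nu,y)=\frac{2(1-r)y}{1+\sqrt{1-4r(1-r)y^2}} . \tag{5}$$

The formula remains valid at $T=0$ with $y=1$, and at the upper endpoint in (4) for even $m$, where $P=0$.

So far all $V_k$ are in effect infinite. The next three sections remove this restriction.

## III. Zero energy states restricted to a disc

The count (2) uses the bound on the degree of $\chi$, which is a global property of the sphere. We now show that almost the same bound can be seen inside any large disc.

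Scale the plane so that the unit disc contains an integer number $K$ of flux quanta. Let $D_R$ be the closed disc of radius $R$. For a polynomial $F$ in $X=(x_1,\dots,x_n)$ put

$$\|F\|_1^2=\int_{D_1^n}|F|^2\prod_i\frac K\pi e^{-K|x_i|^2}d^2x_i,\qquad \|F\|_*^2=\int_{\mathbb C^n}|F|^2\prod_i\frac K\pi e^{-(K+1)|x_i|^2}d^2x_i .$$

**Lemma.** *Let $0<\eta<1/2$. There are $c>0$ and $K_0$, depending only on $\eta$ and $m$, with the following property. Let $K\ge K_0$, $1\le n\le4K$ and $d=\lfloor(1+\eta)K\rfloor-mn$. For every polynomial $\chi$ there is a polynomial $g$ such that*

$$\|\Delta^m(\chi-g)\|_1^2\le e^{-cK^2}\|\Delta^m\chi\|_*^2, \tag{6}$$

*and every monomial $\prod_i x_i^{k_i}$ of $g$ satisfies*

$$\sum_i(k_i-d)_+\le\eta K^2. \tag{7}$$

*If $d<0$, one can take $g=0$.*

The proof follows the standard $\bar\partial$ approach to polynomial approximation. The obstacle is that the weight $|\Delta|^{2m}$ has curvature of the wrong sign. We replace it by an envelope of tangents to the Coulomb energy.

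Throughout this section $C$ denotes constants that depend only on $\eta$ and $m$. We normalize $\|\Delta^m\chi\|_*=1$. The Gaussian reproducing kernel then gives

$$|\Delta^m\chi(X)|^2\le(1+1/K)^n\,e^{(K+1)\sum_i|x_i|^2}. \tag{8}$$

### A. Screening regions

For a measure $\sigma$ write

$$U^\sigma(x)=-\int\ln|x-x'|\,d\sigma(x'),\qquad I(\sigma)=\int U^\sigma d\sigma,\qquad \mathcal E(\sigma)=\int|x|^2d\sigma+mI(\sigma).$$

Let $\mu_X=K^{-1}\sum_i\delta_{x_i}$. Let $\mathcal A$ be the set of positive measures of mass $n/K$, density at most $1/(\pi m)$, and support in $D_{R_*}$, where $R_*=2+2\sqrt m$. The potentials of these measures are uniformly bounded and uniformly Lipschitz on bounded sets.

We use one fact from potential theory [12], which also underlies the incompressibility estimates of Ref. [13]. For any points $x_1,\dots,x_j$, not necessarily distinct, there is a bounded open set $\Sigma_j$ of area $\pi mj/K$ with the following property. If $\sigma_j$ has density $1/(\pi m)$ on $\Sigma_j$, then

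$$u_j=K^{-1}\sum_{i\le j}U^{\delta_{x_i}}-U^{\sigma_j}$$

is positive on $\Sigma_j$ and zero elsewhere. We put $\sigma_0=0$, $u_0=0$ and $\sigma_X=\sigma_n$.

The difference $u_j-u_{j-1}$ is superharmonic on $\Sigma_{j-1}$ and nonnegative elsewhere. By the minimum principle it is nonnegative everywhere. Hence $\Sigma_{j-1}\subset\Sigma_j$, and $\omega_j=K(\sigma_j-\sigma_{j-1})$ is a probability measure with $U^{\omega_j}\le U^{\delta_{x_j}}$.

Next, spread each point charge of $\mu_X$ uniformly over a disc of radius $\sqrt{mn/K}$. The resulting measure $\mu'$ has density at most $1/(\pi m)$. The same comparison gives $u_n\le U^{\mu_X}-U^{\mu'}$, and the right side vanishes outside these discs. Thus $\sigma_X\in\mathcal A$ for all $X\in D_2^n$.

Factorizing a polynomial $p$ of one variable, we get $\ln|p(x_j)|\le\int\ln|p|\,d\omega_j$. Apply this to each variable of $\chi$ in turn, and then use (8). This gives

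$$\ln|\chi(X)|^2\le C+K(K+1)\int|x|^2d\sigma_X+mK^2I(\sigma_X)-m\sum_jI(\omega_j).$$

Since $-I(\omega_j)\le\ln(2R_*)$, we obtain

$$\ln|\chi(X)|^2\le K^2\mathcal E(\sigma_X)+CK,\qquad X\in D_2^n. \tag{9}$$

### B. Tangents to the Coulomb energy

For $\sigma\in\mathcal A$ define

$$\varphi_\sigma=|x|^2+2mU^\sigma,\qquad L_\sigma(\mu)=\int\varphi_\sigma\,d\mu-mI(\sigma).$$

The function $\varphi_\sigma$ is subharmonic, because $\nabla^2\varphi_\sigma=4-4\pi m\sigma$. For measures $\mu$ of finite energy,

$$\mathcal E(\mu)-L_\sigma(\mu)=mI(\mu-\sigma).$$

Moreover $L_\sigma(\sigma_X)-L_\sigma(\mu_X)=(2\pi)^{-1}\int u_n\nabla^2\varphi_\sigma$. This is nonnegative, and it vanishes for $\sigma=\sigma_X$. Therefore

$$L_{\sigma_X}(\mu_X)=\mathcal E(\sigma_X),\qquad L_\sigma(\mu_X)\le\mathcal E(\sigma_X)-mI(\sigma_X-\sigma). \tag{10}$$

Put $\varepsilon=\eta/16$. Fix a smooth function $0\le\vartheta\le1$ that vanishes on $D_{1+\varepsilon}$ and equals $1$ outside $D_{1+2\varepsilon}$. Define

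$$M(\sigma)=\int\vartheta\,d\sigma,\qquad M_X=M(\sigma_X).$$

A neutral measure $\omega$ of finite energy has $2\pi I(\omega)=\int|\nabla U^\omega|^2$. The Schwarz inequality then gives

$$mI(\omega)\ge c_1M(\omega)^2,\qquad c_1=2\pi m\Big/\int|\nabla\vartheta|^2 . \tag{11}$$

Two estimates follow.

First, let $X,X'\in D_2^n$. Use (10) for $X$ with $\sigma=\sigma_{X'}$, and for $X'$ with $\sigma=\sigma_X$. Adding the two gives

$$2mI(\sigma_X-\sigma_{X'})\le\int(\varphi_{\sigma_X}-\varphi_{\sigma_{X'}})\,d(\mu_X-\mu_{X'})\le C\max_i|x_i-x_i'| .$$

By (11),

$$|M_X-M_{X'}|\le C\max_i|x_i-x_i'|^{1/2}. \tag{12}$$

Second, define $\mathcal E_0(X)$ by $|\Delta|^{2m}e^{-K\sum_i|x_i|^2}=e^{-K^2\mathcal E_0(X)}$. Following Onsager [14], smear each charge of $\mu_X$ over a circle of radius $1/K$, and call the result $\tilde\mu$. Smearing does not raise the mutual energies, and a unit charge on such a circle has self-energy $\ln K$. The Lipschitz bound on $U^\sigma$ then gives

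$$\mathcal E_0(X)\ge L_\sigma(\mu_X)+mI(\tilde\mu-\sigma)-CK^{-1}\ln K .$$

If $X\in D_1^n$ and $K>1/\varepsilon$, then $M(\tilde\mu)=0$. Hence

$$\mathcal E_0(X)\ge L_\sigma(\mu_X)+c_1M(\sigma)^2-CK^{-1}\ln K,\qquad X\in D_1^n,\ \sigma\in\mathcal A. \tag{13}$$

### C. A plurisubharmonic weight

Put $R=1+\varepsilon$, $R'=1+3\varepsilon/2$ and $R''=1+2\varepsilon$. We continue $\varphi_\sigma$ from $D_R$ to the plane with logarithmic growth.

Split $\sigma=\sigma_{\rm in}+\sigma_{\rm out}$ at radius $R''$. The mass $M_{\rm out}$ of $\sigma_{\rm out}$ is at most $M(\sigma)$. On $D_{R'}$ the potential $U^{\sigma_{\rm out}}$ is harmonic and bounded in modulus by $AM_{\rm out}$, where $A=\ln(2R_*/\varepsilon)$. Define

$$\ell(x)=AM_{\rm out}\Big(\frac{2\ln(|x|/R)}{\ln(R'/R)}-1\Big).$$

Let $\ell_\sigma=\max(U^{\sigma_{\rm out}},\ell)$ on $D_{R'}$, and $\ell_\sigma=\ell$ outside. We have $\ell\le U^{\sigma_{\rm out}}$ on $D_R$ and $\ell\ge U^{\sigma_{\rm out}}$ on $|x|=R'$. So $\ell_\sigma$ is subharmonic and equals $U^{\sigma_{\rm out}}$ on $D_R$.

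Let $q(x)=|x|^2$ on $D_{R''}$, and $q(x)=R''^2[1+\ln(|x|^2/R''^2)]$ outside. Then

$$\tilde\varphi_\sigma=q+2mU^{\sigma_{\rm in}}+2m\ell_\sigma$$

is subharmonic on $\mathbb C$ and equals $\varphi_\sigma$ on $D_R$. It satisfies

$$\tilde\varphi_\sigma\le\beta_\sigma\ln^+|x|^2+C,\qquad 0\le\beta_\sigma\le R''^2-mn/K+CM(\sigma).$$

Since $R''^2\le1+\eta/2$, we can fix $\delta>0$, independent of $K$ and $n$, such that for $K\ge4/\eta$

$$M(\sigma)\le\delta\quad\Longrightarrow\quad0\le K\beta_\sigma\le d. \tag{14}$$

Suppose some $\sigma\in\mathcal A$ has $M(\sigma)\le\delta$, and define

$$\Psi(X)=K^2\sup_{\sigma\in\mathcal A,\;M(\sigma)\le\delta}\Big[\int\tilde\varphi_\sigma\,d\mu_X-mI(\sigma)+c_1M(\sigma)^2\Big]+\frac{\eta K^2}{2}\max_i\ln^+|x_i|^2 .$$

The supremum runs over a locally equicontinuous family of plurisubharmonic functions. So $\Psi$ is continuous and plurisubharmonic. Equations (13) and (14) give

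$$\Psi\le K^2\mathcal E_0+CK\ln K\quad\text{on }D_1^n, \tag{15}$$

$$\Psi\le d\sum_i\ln^+|x_i|^2+\frac{\eta K^2}{2}\max_i\ln^+|x_i|^2+CK^2\quad\text{on }\mathbb C^n. \tag{16}$$

If $X\in D_R^n$ and $M_X\le\delta$, we may choose $\sigma=\sigma_X$ in the supremum. Then (9) and (10) give

$$\ln|\chi|^2-\Psi\le CK-K^2\Big[c_1M_X^2+\frac\eta2\max_i\ln^+|x_i|^2\Big]. \tag{17}$$

### D. The approximating polynomial

Let $\Omega=\{X\in D_{1+\varepsilon/2}^n:\ M_X\le\delta/2\}$. For $X\in D_1^n\setminus\Omega$, equations (9), (10) and (13) with $\sigma=\sigma_X$ yield

$$|\chi|^2e^{-K^2\mathcal E_0}\le\exp\big(-c_1\delta^2K^2/4+CK\ln K\big). \tag{18}$$

If $\Omega$ is empty, this proves the Lemma with $g=0$. By (14), that case includes $d<0$.

Otherwise let $\theta=(1-\operatorname{dist}(X,\Omega)/r_0)_+$, with the distance taken in the maximum norm. By (12) we can choose $r_0>0$, independent of $K$ and $n$, so that the support of $\theta$ lies in $\{X\in D_R^n:M_X\le\delta\}$. Also $|\nabla\theta|\le1/r_0$, and $\nabla\theta=0$ almost everywhere on $\Omega$.

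On the rest of the support of $\theta$, the bracket in (17) is at least

$$c_2=\min\{c_1\delta^2/4,\ \eta\ln(1+\varepsilon/2)\}.$$

Consequently $\int|\chi\,\bar\partial\theta|^2e^{-\Psi}\le e^{-c_2K^2+CK}$.

Hörmander's theorem [15] states that for plurisubharmonic $\Psi$ on $\mathbb C^n$ and a $\bar\partial$-closed $(0,1)$-form $\zeta$, the equation $\bar\partial v=\zeta$ has a solution with

$$\int|v|^2e^{-\Psi}(1+|X|^2)^{-2}\le\int|\zeta|^2e^{-\Psi}.$$

Take $\zeta=\chi\,\bar\partial\theta$. Then $g=\theta\chi-v$ is entire and $\chi-g=(1-\theta)\chi+v$. On $D_1^n$ the first term is controlled by (18) and the second by (15). Each contributes at most $e^{-c_2K^2+CK\ln K}$ to the squared norm. This gives (6) with $c=c_2/2$ for large $K$.

By (16), $g$ is square integrable with the weight

$$\exp\Big[-d\sum_i\ln^+|x_i|^2-\big(\tfrac12\eta K^2+2\big)\max_i\ln^+|x_i|^2\Big].$$

This weight depends only on the moduli $|x_i|$. Distinct monomials are therefore orthogonal, and each monomial of $g$ is itself square integrable.

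Integrate such a monomial over $t\le|x_i|\le2t$ for the variables with $k_i>d$, and over $|x_i|\le1$ for the others. The result must stay bounded as $t\to\infty$. This forces $\sum_i(k_i-d)_+\le\eta K^2/2+2$. So $g$ is a polynomial obeying (7), and the Lemma is proved. ∎

## IV. Entropy of states with small interaction energy

Let $S(\rho)=-\operatorname{tr}\rho\ln\rho$.

**Theorem 1.** *Let $\rho$ run through a sequence of states on spheres with $Q\to\infty$. Suppose that $\operatorname{tr}\rho H_c=o(Q)$, $\langle N_\downarrow\rangle/Q\to a$ and $\langle N_\uparrow\rangle/Q\to b$. Then $(a,b)\in\mathcal C$ and*

$$\limsup S(\rho)/Q\le s(a,b).$$

By (2), this bound is attained for every $(a,b)\in\mathcal C$.

For $\lambda\in\mathbb R^2$ put $p(\lambda)=\max_{\mathcal C}[s+\lambda\cdot(a,b)]\ge0$, and write $\mathbf N=(N_\downarrow,N_\uparrow)$. Since $s$ is concave and continuous on $\mathcal C$ and $S\ge0$, Legendre duality reduces both claims to

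$$\limsup\,[S(\rho)+\lambda\cdot\langle\mathbf N\rangle]/Q\le p(\lambda)\quad\text{for all }\lambda. \tag{19}$$

Average $\rho$ over spatial rotations and over the phases generated by $N_\downarrow$ and $N_\uparrow$. This preserves the hypotheses and does not lower the entropy. We may therefore assume that $\rho$ has these symmetries. We also pass to a subsequence along which the upper limit in (19) is attained.

### A. Limiting correlation functions

Use the orbitals $k=0,\dots,Q$ centered at the north pole. The $n$-particle density matrix $\gamma_n$ has entries $\operatorname{tr}\rho\,c_B^\dagger c_A$, where $A$ and $B$ are sets of $n$ spin orbitals and $c_A$ annihilates the set $A$. These entries are bounded by $1$. Along a further subsequence they all converge, and define positive matrices $\gamma_n^\infty$.

Each $\gamma_n^\infty$ splits into finite blocks of fixed spin numbers and fixed total degree. Identify orbital $k$ with the planar orbital $(\sqrt Kx)^k/\sqrt{k!}$. Then

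$$\gamma_n^\infty=\sum_j|F_j\rangle\langle F_j|$$

with polynomials $F_j$. We claim that each $F_j$ is divisible by $\Delta^m$.

Let $\Pi$ project a pair on relative angular momenta below $m$. By rotation invariance, each eigenvalue of $\gamma_2$ on the range of $\Pi$ has multiplicity at least $2Q-2m+3$. Hence

$$\|\Pi\gamma_2\Pi\|\le\frac{\operatorname{tr}\rho H_c}{2Q-2m+3}\to0 .$$

At fixed total degree, $\Pi$ converges to its planar counterpart. The reason is that in both geometries its kernel consists of the multiples of $(z_1-z_2)^m$, while the rescaled orbitals converge.

Thus $\operatorname{tr}\rho\,B_\xi^\dagger B_\xi\to0$ whenever $B_\xi$ annihilates a planar pair state $\xi$ of fixed degree in the range of $\Pi$. Since $\|c_A\|\le1$, also $\operatorname{tr}\rho\,(c_AB_\xi)^\dagger c_AB_\xi\to0$. So each $F_j$ is orthogonal to every state that contains such a pair, which proves the claim.

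The norm $\|\cdot\|_*$ is diagonal in the orbitals, with weights $(K/(K+1))^{k+1}$ that sum to $K$. The diagonal entries of $\gamma_n^\infty$ are at most $1$, and there are two spin states. Therefore

$$\sum_j\|F_j\|_*^2\le e^{2K}. \tag{20}$$

### B. Entropy of a spherical cap

For a partition of the sphere into regions $D$, the map $\phi\mapsto(1_D\phi)_D$ on one-particle states is an isometry. It embeds the Fock space in the product of the Fock spaces of the regions [16]. This defines reduced states $\rho^D$ whose particle numbers add up, and $S(\rho)\le\sum_DS(\rho^D)$.

Let $D$ be the polar cap covering a fraction $K/(Q+1)$ of the sphere. The orbitals remain orthogonal on $D$. Their squared norms $\tau_{k,Q}$ equal the probability of more than $k$ successes in $Q+1$ trials with success probability $K/(Q+1)$. Hence

$$\sum_k\tau_{k,Q}=K,\qquad\tau_{k,Q}\le\frac{K^{k+1}}{(k+1)!},\qquad\tau_{k,Q}\to\tau_k .$$

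The limits $\tau_k$ are the weights of the orbitals in the norm $\|\cdot\|_1$.

Use the normalized restricted orbitals as a basis. Let $\tau_Q$ and $\tau$ be the diagonal operators that multiply each occupied orbital by $\tau_{k,Q}$ and $\tau_k$. The $n$-particle density matrix of $\rho^D$ is $\tau_Q^{1/2}\gamma_n\tau_Q^{1/2}$, and it dominates the $n$-particle block of $\rho^D$. Also $\|\tau^{1/2}F\|=\|F\|_1$.

Fix $\eta$ and $K\ge K_0$. Let $\mathcal P$ project on the span of the vacuum and all vectors $\tau^{1/2}\Delta^mg$ for which:

- $1\le n\le4K$ and $d\ge0$;
- $g$ obeys (7);
- $g$ has the permutation symmetry of $\chi$ described in Section II.

The approximant in the Lemma can be given this symmetry without increasing the error. By the Lemma, (20) and dominated convergence, each sector $n\le4K$ contributes at most $e^{2K-cK^2}$ to $\limsup\operatorname{tr}\rho^D(1-\mathcal P)$.

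The remaining sectors are controlled by $\langle2^{N^D}\rangle\le\prod_k(1+\tau_{k,Q})^2\le e^{2K}$, where $N^D$ is the number of electrons in the cap. Altogether,

$$\limsup\operatorname{tr}\rho^D(1-\mathcal P)\le\epsilon_K:=4Ke^{2K-cK^2}+(e^2/16)^K . \tag{21}$$

We next count the range of $\mathcal P$ at fixed $(n_\downarrow,n_\uparrow)$. For each spin, the positive excesses $k_i-d$ form a partition of an integer not larger than $\eta K^2$. For large $K$ there are at most $e^{3\sqrt\eta K}$ such partitions.

- For even $m$, the exponents of one spin are distinct. So the number $l_\alpha$ of them above $d$ is at most $\sqrt{2\eta}\,K$. The others can be chosen in $\binom{d+1}{n_\alpha-l_\alpha}$ ways.
- For odd $m$, lower all larger exponents to $d$ and put $l_\alpha=0$. This leaves at most $\binom{d+n_\alpha}{n_\alpha}$ choices.

In both cases the logarithm of the product of the two binomial coefficients is at most

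$$K's\Big(\frac{n_\downarrow-l_\downarrow}{K'},\frac{n_\uparrow-l_\uparrow}{K'}\Big),\qquad K'=d+1+m(n-l_\downarrow-l_\uparrow)\le(1+\eta)K+1 .$$

There are only $O(K^2)$ sectors. By the definition of $p(\lambda)$, for large $K$,

$$\ln\operatorname{tr}\mathcal Pe^{\lambda\cdot\mathbf N}\le K\,[\,p(\lambda)+C_\lambda\sqrt\eta\,], \tag{22}$$

where $C_\lambda$ is independent of $\eta$ and $K$.

The range of $\mathcal P$ involves only orbitals $k\le2K^2$. By subadditivity, the other orbitals contribute at most $2\sum_{k>2K^2}[h_+(\tau_{k,Q})+|\lambda|\tau_{k,Q}]$ to $S+\lambda\cdot\langle\mathbf N\rangle$. This tends to zero as $K\to\infty$, uniformly in $Q$.

In the state reduced to the orbitals $k\le2K^2$, discard the matrix elements between $\mathcal P$ and $1-\mathcal P$. This does not lower the entropy and preserves the particle numbers. The Gibbs inequality in each block bounds the contribution of these orbitals, as $Q\to\infty$, by

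$$\ln2+\ln\operatorname{tr}\mathcal Pe^{\lambda\cdot\mathbf N}+\epsilon_K(4K^2+2)(\ln2+|\lambda|).$$

After enlarging $C_\lambda$, we conclude from (21) and (22) that for every sufficiently large $K$

$$\limsup_{Q\to\infty}\,[S(\rho^D)+\lambda\cdot\langle\mathbf N^D\rangle]\le K\,[\,p(\lambda)+C_\lambda\sqrt\eta\,]. \tag{23}$$

By rotation invariance the same bound holds for every cap of this size.

### C. Entropy of the whole sphere

We pack the sphere with caps, following Ref. [17]. Choose $J$ with $(3/4)^J\le\eta/2$. Choose sizes $K_1\gg K_2\gg\dots\gg K_J$, independent of $Q$, that all satisfy (23). At stage $j$, add a maximal family of disjoint caps of size $K_j$ in the uncovered part.

Let $r_j$ be the radius of these caps. A point that was uncovered before stage $j$ lies within $r_j$ of an earlier cap, or within $2r_j$ of a new center. Points of the first kind occupy a fraction at most $\eta/8$ of the sphere if the sizes decrease fast enough. Doubling the radius of a cap at most quadruples its area.

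The uncovered fraction therefore obeys $\kappa_j\le\frac34\kappa_{j-1}+\eta/32$, and so $\kappa_J\le\eta$.

The uncovered region has at most $2(Q+1)$ modes, with mean occupation at most $\eta$. It contributes at most $2(Q+1)[h_+(\eta)+|\lambda|\eta]$. Adding (23) over all caps gives

$$\limsup\,[S(\rho)+\lambda\cdot\langle\mathbf N\rangle]/Q\le p(\lambda)+C_\lambda\sqrt\eta+2h_+(\eta)+2|\lambda|\eta .$$

Letting $\eta\to0$ proves (19), and with it Theorem 1. ∎

## V. Spin polarization for finite pseudopotentials

Let $\rho$ be the $N$-electron Gibbs state of (1), or any ground state if $T=0$. It minimizes the free energy $\mathcal F=\operatorname{tr}\rho H-TS(\rho)$.

Assume $T,E_Z\ge0$ and $t=T+E_Z>0$. Fix $\nu$ in the range (4), and consider any sequence with

$$Q\to\infty,\qquad N/Q\to\nu,\qquad t/V\to0,\qquad w/t\to0,\qquad\tanh\frac{E_Z}{2T}\to y. \tag{24}$$

For even $m$ we require $N\le2Q^*$, which is automatic except at the upper endpoint of (4).

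The ratio $T/t$ has a limit $\theta_0\in[0,1]$. Put

$$G(a,b)=\theta_0\,s(a,b)+(1-\theta_0)(a-b)/2 .$$

Let $(a_0,b_0)$ be the unique maximizer of $G$ on the segment $a+b=\nu$ of $\mathcal C$. As a trial state take the uniform mixture of the zero energy states whose spin densities tend to $(a_0,b_0)$. By (2),

$$\limsup\mathcal F/(tQ)\le-G(a_0,b_0). \tag{25}$$

The entropy is at most $2(Q+1)\ln2$, and the Zeeman term is at most $E_ZN/2$ in modulus. So (25) implies

$$\operatorname{tr}\rho H_c=O(tQ/V)=o(Q).$$

Theorem 1 therefore applies along every subsequence on which the spin densities converge, say to $(a,b)$. Dropping the nonnegative hard core energy, we find that $(a,b)\in\mathcal C$ and $\liminf\mathcal F/(tQ)\ge-G(a,b)$. Comparison with (25) forces $(a,b)=(a_0,b_0)$. We have proved our main result.

**Theorem 2.** *Along every sequence (24),*

$$P\to P_m(\nu,y),\qquad\mathcal F/(tQ)\to-G(a_0,b_0),$$

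*where $P_m$ is given by (5).*

No relation between the rates in (24) is required. The error in $P$ is therefore small whenever $1/Q$, $|N/Q-\nu|$, $t/V$ and $w/t$ are small, uniformly in $E_Z/T$. In particular the thermodynamic limit may be taken first.

### A. Filling fractions up to ν = 2/5

For $m=2$, equation (5) is the formula of the abstract. At $y=1$ it gives $P=\min(1,\,2/\nu-5)$.

For $1/3<\nu<2/5$ put $P_*=2/\nu-5$. The limiting function approaches this value as

$$P_2=P_*\Big[1-2\,\frac{1+P_*}{1-P_*}\,e^{-E_Z/T}+O(e^{-2E_Z/T})\Big].$$

It is strictly smaller than $P_*$ at every finite $E_Z/T$. The ground state law is thus the limit of the thermal polarization precisely when $E_Z/T\to\infty$.

In the opposite regime one finds the Curie law

$$P_2\simeq\frac{2-5\nu}{2-4\nu}\,\frac{E_Z}{2T}.$$

At $\nu=1/3$ the full curve is $P_2=\tanh(E_Z/4T)$. At $\nu=2/5$ it vanishes identically.

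### B. Contact interaction and filling fractions up to ν = 1

The same Hamiltonian has a second regime, $V_1\ll T+E_Z\ll V_0$. Here we take $m=1$ and put the $V_1$ term into $W$. For all $0<\nu<1$, Theorem 2 gives

$$P_1=\frac{(2-\nu)\,y}{1-\nu+\sqrt{(1-\nu)^2+\nu(2-\nu)y^2}} .$$

This is the polarization of an ideal gas of composite bosons.

## VI. Conclusions

The zero energy states determine the leading low temperature thermodynamics of the hard core model, even when the pseudopotentials are finite and the system is made infinite first. States of small interaction energy add neither entropy nor spin at leading order. The law $P=2/\nu-5$ is one limit of the function (5), which describes all $\nu\le2/5$ and all $E_Z/T$.

Three questions are not settled here. We do not prove that $P$ equals $2/\nu-5$ exactly at $T=0$ and a fixed nonzero $E_Z/V$, which would amount to a uniform spin gap. The compactness argument of Section IV gives no explicit rate of convergence. Finally, the unscreened Coulomb tail is not integrable and lies outside Theorem 2.
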